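\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact border between analytic injectivity and\\
smooth non-injectivity for weighted ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ray transform $P_W$ in the plane with a strictly positive weight $W$ is injective on compactly supported functions if $W$ is real-analytic (Boman, Quinto), and may fail to be injective if $W$ is infinitely smooth (Boman). We find the exact border between these results in the scale of Denjoy--Carleman classes $C^M$, where $M_k=k!\,q_1\cdots q_k$ and $q_k$ is non-decreasing. Injectivity, as well as the support theorem, holds for all weights in $C^M$ if and only if $\sum 1/(kq_k)=\infty$, that is, if and only if $C^M$ is quasianalytic. The positive part is proved in all dimensions, for every double fibration transform of class $C^M$ satisfying the Bolker condition. If the $C^M$ bounds are imposed only along the rays, the border moves: the necessary and sufficient condition becomes $\sum 1/(kq_k^2)=\infty$. Under this condition the weight may depend on the ray in an arbitrary measurable way.
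\end{abstract}

\section{Introduction}
The subject of this paper is the weighted ray transform
\begin{align}
&P_Wf(x,\theta)=\int_{\R}W(x+s\theta,\theta)f(x+s\theta)\,ds,\quad (x,\theta)\in T\Sp^{d-1},\\
&T\Sp^{d-1}=\{(x,\theta)\in\R^d\times\Sp^{d-1}: x\theta=0\}.
\end{align}
Points of $T\Sp^{d-1}$ are identified with rays, that is, with oriented straight lines. A weight is a measurable function $W$ on $\R^d\times\Sp^{d-1}$ such that
\begin{equation}\label{pos}
0<c\le W\le C\quad\text{for some constants } c,\,C.
\end{equation}

For $d\ge3$ a small amount of smoothness of $W$ makes $P_W$ injective on compactly supported functions; see \cite{F86}, \cite{I16}. Goncharov and Novikov \cite{GN} showed that H\"older continuity with a small exponent is not enough. For $d=2$ injectivity is known for small supports \cite{MQ85} and for weights with a special structure, such as rotation invariant weights \cite{Q83} and attenuation weights \cite{ABK98}, \cite{N02}. We ask how much regularity alone forces injectivity for $d=2$.

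Let $L^2_0$ denote the compactly supported functions in $L^2$. We call $P_W$ \emph{locally injective} if the following holds. Whenever $f\in L_0^2(\R^2)$ is supported in a closed disc, a ray $\gamma_0$ is tangent to the disc at $x_0$, and $P_Wf=0$ almost everywhere near $\gamma_0$, then $f=0$ near $x_0$.

Local injectivity implies the \emph{support theorem}: if $f\in L^2_0$ and $P_Wf=0$ on the rays missing a compact convex set $Q$, then $\supp f\subset Q$. Indeed, otherwise some closed disc contains $Q$ but not $\supp f$, and the smallest concentric disc containing $\supp f$ gives a contradiction. The support theorem, in turn, implies injectivity on $L^2_0$.

The known answers to our question are as follows.

\paragraph{Injectivity 1} (Boman, Quinto \cite{BQ87}). If $d=2$ and $W$ is real-analytic, then $P_W$ is locally injective.

\paragraph{Injectivity 2} (Mazzucchelli, Salo, Tzou \cite{MST}). The corresponding local statement holds for every real-analytic double fibration transform satisfying the Bolker condition. See \cite{FSU08}, \cite{S17} for earlier cases and \cite{CJR} for matrix weights.

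\paragraph{Non-injectivity} (Boman \cite{B93}; see also \cite{B11}). For $d=2$ there are an infinitely smooth weight $W$ and a non-zero $f\in C_0^\infty(\R^2)$ with $P_Wf\equiv0$.

\medskip
Which regularity classes between the analytic and the smooth ones admit support theorems is the first open question in the recent survey of Jathar and Railo \cite[Q1]{JR}. In the present work we answer it in the scale of Denjoy--Carleman classes $C^M$. These are defined by local bounds $|\partial^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$, where
\begin{equation}\label{seq}
M_0=1,\qquad M_k=k!\,q_1\cdots q_k,\qquad 1\le q_1\le q_2\le\dots
\end{equation}
Two conditions occur:
\begin{align}
&\sum_{k\ge1}\frac1{kq_k}=\infty,\label{Q1}\\
&\sum_{k\ge1}\frac1{kq_k^2}=\infty.\label{Q2}
\end{align}
More precisely, we prove the following for $d=2$; see Section~\ref{s.main}.
\begin{itemize}
\item[(A)] $P_W$ is injective for every weight $W\in C^M$ if and only if \eqref{Q1} holds. Under \eqref{Q1}, Injectivity~1 and Injectivity~2 remain true with $C^M$ in place of analyticity, both for the weight and for the geometry.
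\item[(B)] $P_W$ is injective for every weight which obeys the $C^M$ bounds only \emph{along the rays} if and only if \eqref{Q2} holds. Under \eqref{Q2} we obtain local injectivity without assuming even continuity across the rays. If \eqref{Q2} fails, there is an infinitely smooth counterexample.
\end{itemize}

Condition \eqref{Q1} is quasianalyticity, and condition \eqref{Q2} is strictly stronger. For $q_k=(1+\log k)^\beta$ the border is $\beta=1$ in (A) and $\beta=1/2$ in (B), with injectivity at the border in both cases. In particular, injectivity can fail for a smooth weight whose restrictions to the rays lie in a bounded subset of one quasianalytic class. It also fails in every Gevrey class of order greater than one.

The counterexample follows the scheme of \cite{B93}, which was also used in \cite{GN}; the changes are explained in Remark~\ref{r.constr}. The positive part of (A) uses Gaussian wave packets, as in \cite{MST}, and the expansion of an operator into translations of phase space, as in \cite{Sj94}, \cite{HLSZ}. Its last step is a form of the quasianalytic Holmgren theorem (see \cite{H93}, \cite{B95}, \cite{Fu20}), of which we include a proof. The positive part of (B) combines Dyn'kin's pseudoanalytic extension \cite{D93} with a monotonicity formula for exponentially weighted norms.

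Section~\ref{s.prelim} collects definitions and quoted facts. Section~\ref{s.main} contains the theorems and the construction of the counterexample. The proofs occupy Sections~\ref{s.thm1}--\ref{s.lem34}.

\section{Some preliminaries}\label{s.prelim}
\paragraph{Notations.} The letters $C,c$ denote positive constants which may change from line to line. We write $P=P_1$ for the unweighted transform and $\mathcal E'$ for compactly supported distributions.

\paragraph{Denjoy--Carleman classes.} All sequences defining classes are of the form \eqref{seq}. Up to a factor $C^{k+1}$, this says only that $M_k/k!$ is logarithmically convex. The class $C^M$ contains the analytic functions, is closed under products and compositions, and satisfies the inverse function theorem; see \cite[Section 4]{BM04}. First derivatives of $C^M$ functions belong to the \emph{shifted class}, defined with $q_{k+1}$ in place of $q_k$. If \eqref{Q1} fails, there are partitions of unity of class $C^M$; see \cite[Sections 1.3, 1.4]{H}.

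We say that $W$ is \emph{of class $M$ along the rays} if $W$ is smooth on each ray and, for each compact $Q\subset\R^2$, there is $C$ such that
\begin{equation}\label{along}
\bigl|\partial_s^kW(x+s\theta,\theta)|_{s=0}\bigr|\le C^{k+1}M_k,\qquad x\in Q,\ \theta\in\Sp^1,\ k\ge0.
\end{equation}

\paragraph{Double fibration transforms.} Let $X$ and $\cG$ be manifolds, $\dim X=d$. Let $Z\subset\cG\times X$ be a closed embedded submanifold whose projections to $\cG$ and $X$ are submersions, and let $\kappa$ be a nowhere vanishing density on $Z$. For $g\in C_0^\infty(\cG)$ let $\cR^tg$ be the smooth density on $X$ obtained by integrating $g\kappa$ over the fibres $Z_x=\{z:(z,x)\in Z\}$. The transform $\cR$ is defined by
\[
\langle\cR f,g\rangle=\langle f,\cR^tg\rangle,\qquad f\in\mathcal E'(X).
\]
It is \emph{of class $C^M$} if $X,\cG,Z,\kappa$ are. The \emph{Bolker condition} holds at a point $(z_0,\zeta_0,x_0,\xi_0)$ of $N^*Z\setminus0$ if the projection $N^*Z\setminus0\to T^*\cG$ is an immersion at this point and no other point is mapped to $(z_0,\zeta_0)$. The condition is preserved when $(\zeta_0,\xi_0)$ is multiplied by a non-zero real number.

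On $\R^2\times\Sp^1$, with $\R^2=\C$, we use the analytic coordinates $(s,p,\phi)$ given by
\begin{equation}\label{coord}
x=(p+is)e^{i\phi},\qquad \theta=ie^{i\phi}.
\end{equation}
Thus $(p,\phi)$ labels the ray. The transform $P_W$ is a double fibration transform with $Z=\{p=\Re(xe^{-i\phi})\}$ and $\kappa=W\,ds\,dp\,d\phi$. Conormals to $Z$ project to the covectors $\sigma(dp-s\,d\phi)$, so the Bolker condition holds everywhere.

\paragraph{Carleman's inequality.} We use the following classical result (see \cite[Chapter III]{T59}).

{\itshape Let $h\ge0$, $h\not\equiv0$, be continuous and subharmonic in $\C$. Suppose that for $t\ge t_0$ the set $\{|\zeta|=t,\ h(\zeta)>0\}$ has angular measure at most $\vartheta(t)<2\pi$. Then, for large $T$,}
\begin{equation}\label{carl}
\log\max_{|\zeta|=T}h\ge\pi\int_{t_0}^{T/2}\frac{dt}{t\,\vartheta(t)}-C.
\end{equation}

\section{Main results}\label{s.main}
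\begin{thm}\label{t1}
Let $M$ satisfy \eqref{Q1}. Let $\cR$ be a double fibration transform of class $C^M$ satisfying the Bolker condition at $(z_0,\zeta_0,x_0,\xi_0)$. Suppose that $f\in\mathcal E'(X)$ vanishes near $x_0$ on one side of a $C^2$ hypersurface which passes through $x_0$ with conormal $\xi_0$. If $\cR f=0$ near $z_0$, then $f=0$ near $x_0$.
\end{thm}

\begin{thm}\label{t2}
Let $d=2$ and let $M$ satisfy \eqref{Q2}. If a measurable weight $W$ is of class $M$ along the rays, then $P_W$ is locally injective.
\end{thm}

\begin{thm}\label{t3}
Let $L_k=k!\,\ell_1\cdots\ell_k$ and $M_k=k!\,q_1\cdots q_k$ be sequences of the form \eqref{seq} such that
\begin{equation}\label{conv}
\sum_{k\ge1}\frac1{k\ell_k}<\infty,\qquad\sum_{k\ge1}\frac1{kq_k^2}<\infty.
\end{equation}
Then there are a weight $W\in C^L(\R^2\times\Sp^1)$, of class $M$ along the rays, and a non-zero $f\in C^L(\R^2)$, supported in the closed unit disc, such that $P_Wf\equiv0$ on $T\Sp^1$.
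\end{thm}

Theorems~\ref{t1} and \ref{t2} are proved in Sections~\ref{s.thm1} and \ref{s.thm2}. The functions of Theorem~\ref{t3} are constructed in Subsection~\ref{s.constr}.

\begin{cor}\label{c1}
Let $d=2$.
\begin{itemize}
\item[(A)] Condition \eqref{Q1} is necessary and sufficient for $P_W$ to be injective on $C_0^\infty(\R^2)$ for every weight $W\in C^M$.
\item[(B)] Condition \eqref{Q2} is necessary and sufficient for $P_W$ to be injective on $C_0^\infty(\R^2)$ for every weight of class $M$ along the rays. It makes no difference whether the weights are taken measurable or infinitely smooth.
\end{itemize}
Both statements also hold with local injectivity, or the support theorem, in place of injectivity.
\end{cor}

Sufficiency follows from Theorems~\ref{t1} and \ref{t2}. Necessity follows from Theorem~\ref{t3}, with $L=M$ for (A) and with $\ell_k=k$ for (B).

\subsection{Construction of $f$ and $W$}\label{s.constr}
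\paragraph{Layers.} Let $d_j=1/\ell_{2^j}+1/q_{2^j}^2$, $j\ge0$. This sequence is non-increasing, and it is summable by \eqref{conv}. Put $\Delta_0=d_0$ and $\Delta_{j+1}=\max(\Delta_j/2,d_{j+1})$. Then
\begin{equation}\label{Delta}
\Delta_j/2\le\Delta_{j+1}\le\Delta_j,\qquad \Delta_j\ge1/\ell_{2^j},\qquad\sqrt{\Delta_j}\ge1/q_{2^j},\qquad\sum\Delta_j\le2\sum d_j<\infty.
\end{equation}
With $K=2^{21}$, define
\[
\varrho_j=1-\sum_{i\ge j}\Delta_i,\qquad K_j=2^jK,\qquad\eps_j=e^{-2^j},\qquad n_j=2^j\bigl\lceil K^2/\sqrt{\Delta_j}\,\bigr\rceil.
\]
Note that $n_{j+1}\ge2n_j$.

\paragraph{Cutoffs.} Consider the entire functions
\[
\Theta_j(\varrho)=\sqrt{K_j/\pi}\int_0^\infty e^{-K_j(u+v)^2}dv,\qquad u=(\varrho-\varrho_j)/\Delta_j.
\]
They take values in $(0,1)$ on the real axis, and
\begin{equation}\label{Theta}
|\Theta_j|\le e^{-K_j\Re (u^2)}\ \text{ if }\Re u\ge0,\qquad|1-\Theta_j|\le e^{-K_j\Re (u^2)}\ \text{ if }\Re u\le0.
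\end{equation}
For real $\varrho$ put
\[
\chi_j=\prod_{i\ge j}\Theta_i,\qquad\chi_j^l=\prod_{j\le i\le l}\Theta_i,\qquad\psi_j=\chi_{j+1}-\chi_j\ge0.
\]
From \eqref{Theta} we obtain, for $j\le l$,
\begin{align}
&\chi_j\le\chi_j^l\le e^{-K_l/4}\quad\text{for }\varrho\ge\varrho_l+\Delta_l/2,\label{chi1}\\
&1-\chi_{l+1}\le\textstyle\sum_{i>l}e^{-K_i/4}\le e^{-K_l/4}\quad\text{for }\varrho\le\varrho_l+\Delta_l/2,\label{chi2}\\
&|\chi_j-\chi_j^l|\le e^{-K_l/4}\quad\text{on }\R.\label{chi3}
\end{align}
In particular, $\chi_j=0$ for $\varrho\ge1$, and $\sum_{j\ge j_0}\psi_j=1-\chi_{j_0}$ for $\varrho<1$.

\paragraph{Construction of $f$.} Let
\begin{equation}\label{fdef}
f_*(x)=\sum_{i\ge0}\eps_i\,\chi_{i+4}(|x|^2)\cos(n_i\arg x),\qquad f=b_1f_*+b_0.
\end{equation}
Here $b_0,b_1\in C^L(\R^2)$ are real and radial. The function $b_1$ equals $0$ for $|x|\le1/4$ and $1$ for $|x|\ge1/3$. The function $b_0$ is supported in $|x|<1/4$ and takes both signs.

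\begin{lem}\label{l1}
The function $f$ belongs to $C^L(\R^2)$, vanishes for $|x|\ge1$, and takes both signs on every ray with $|p|<1$.
\end{lem}

\paragraph{Construction of $W$ on nearly tangent rays.} For $p\ge1/2$ we have $|x|^2=p^2+s^2$ and $\arg x=\phi+\arctan(s/p)$ in the coordinates \eqref{coord}. Put
\begin{align}
&G_j(s)=\sqrt{K_j/(\pi\Delta_j)}\;e^{-K_js^2/\Delta_j},\qquad h_j=2\eps_j^{-1}G_j(s)\cos(n_j\arg x),\\
&V_j=\psi_j(p^2)\bigl(P_{h_j}f-1-h_j\,Pf\bigr),\qquad W_0=1-\chi_{j_0}(p^2)+\sum_{j\ge j_0}V_j,\label{W0}
\end{align}
where $P_{h_j}f=\int h_jf\,ds$ and $Pf=\int f\,ds$ are functions of $(p,\phi)$.

\begin{lem}\label{l2}
If $j_0$ is large, then $|V_j|\le\eps_j^2$ for $j\ge j_0$ and $p\ge1/2$. Moreover, on the set $p>1/2$ we have $W_0\in C^L$ and $|\partial_s^kW_0|\le C^{k+1}M_k$ for all $k$.
\end{lem}

Lemmas~\ref{l1}, \ref{l2} are proved in Section~\ref{s.lem12}. Fix a large $j_0$ and let $p_0=\sqrt{\varrho_{j_0+1}}\in(1/2,1)$. By Lemma~\ref{l2} and \eqref{chi1}, $1/2\le W_0\le2$ for $p>p_0$. For $p<1$ we can rewrite \eqref{W0} as
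\[
W_0=\sum_{j\ge j_0}\psi_j(p^2)\bigl(P_{h_j}f-h_j\,Pf\bigr).
\]
The series converges uniformly on each ray, and every term has zero integral against $f$. Rays with $p\ge1$ carry $f=0$. Hence $P_{W_0}f=0$ for $p>p_0$. For $p<-p_0$ we use $W_0(x,-\theta)$.

\paragraph{Construction of $W$ on the remaining rays.} Take a ray with $|p|\le p_0$. By Lemma~\ref{l1} it contains points $s_\p$ at which $f>0$ and $f<0$, respectively. Let $w_\pm(s)=\eta+e^{-(s-s_\pm)^2/\eta}$. If $\eta>0$ is small, then $\pm P_{w_\pm}f>0$ on this ray, and hence on nearby rays. On these rays the weight
\[
w_-(s)\,P_{w_+}f-w_+(s)\,P_{w_-}f
\]
is positive and annihilates $f$. It belongs to $C^L$ because $f$ does, and it is analytic in $s$.

The rays with $|p|\le p_0$ form a compact set, so finitely many such weights suffice to cover them. We glue these weights and $W_0$ by a $C^L$ partition of unity in $(p,\phi)$. The result $W$ satisfies \eqref{pos}, belongs to $C^L$, is of class $M$ along the rays, and $P_Wf\equiv0$. This proves Theorem~\ref{t3}.

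\begin{rem}\label{r.constr}
Oscillating layers accumulating at the boundary, a correction of the weight that is correlated with one layer, and the final gluing all come from \cite{B93}. Two changes make the construction sharp.

First, our layers overlap. The tail of $\chi_j$ runs through all later layers and dies out only at $|x|=1$. Second, on a ray tangent to a layer of thickness $\Delta_j$, only a chord of length about $\sqrt{\Delta_j}$ matters. The frequency $2^j/\sqrt{\Delta_j}$ therefore suffices, and this is the origin of the square in \eqref{Q2}.
\end{rem}

\section{Proof of Theorem~\ref{t1}}\label{s.thm1}
\subsection{Admissible families}
We may replace $q_k$ by $\tilde q_k=\max(q_k,1+\log k)$. This enlarges the class and preserves \eqref{Q1}. Indeed, either $\tilde q_k=q_k$ for all large $k$, or $\tilde q_k=1+\log k$ for infinitely many $k$. In the latter case $\sum_{\sqrt k<j\le k}1/(j\tilde q_j)\ge1/3$ for all large such $k$. So we assume $q_k\ge1+\log k$.

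For large $\lambda$ put
\[
N=N(\lambda)=\#\{k:kq_k\le\lambda\},\qquad\delta=N/\lambda.
\]
Then
\begin{equation}\label{Ndelta}
1+\log N\le q_N\le1/\delta,\qquad\int_0^\infty\frac{N(\lambda)}{\lambda^2}\,d\lambda=\sum\frac1{kq_k}=\infty.
\end{equation}
Consider a family of smooth functions $u$ depending on $\lambda$ and possibly on other parameters. We call it \emph{admissible} on a set if for each multi-index $\beta$ there is $C$, independent of all parameters, such that on this set
\begin{equation}\label{adm}
|\partial^{\alpha+\beta}u|\le C^{|\alpha|+1}|\alpha|!\,\delta^{-|\alpha|}\quad\text{for }|\alpha|\le N/C.
\end{equation}

\begin{lem}\label{l3}
\begin{itemize}
\item[(i)] Functions of $C^M$ and of the shifted class are admissible on compact sets. Sums, products, derivatives and compositions of admissible families are admissible.
\item[(ii)] For $r>0$ there is an admissible family $\chi_r$, $0\le\chi_r\le1$, which equals $1$ for $|x|\le r$ and is supported in $|x|\le2r$. It satisfies $|\partial^\beta\chi_r|\le C_\beta r^{-|\beta|}$, with $C_\beta$ independent of $r,\lambda$.
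\item[(iii)] Let $u$ be admissible with support in a fixed compact set. Let $\Phi$ be admissible, with $\Im\Phi\ge0$ and $|\nabla\Phi|\ge c>0$ on $\supp u$. Then $|\int e^{i\lambda\Phi}u\,dx|\le Ce^{-N/C}$.
\item[(iv)] For such $u$ and each $m$ there is $C$ with $|\hat u(k)|\le C(1+|k|)^{-m}e^{-\delta\min(|k|,\lambda)/C}$.
\end{itemize}
\end{lem}
Lemma~\ref{l3} is proved in Section~\ref{s.lem34}. In the present section $\chi_r$ always denotes the cutoff of (ii), in the appropriate dimension.

\subsection{Decay of wave packet coefficients}
After a linear and a quadratic change of coordinates we may assume that
\[
x_0=0,\qquad\xi_0=(0,\dots,0,1),\qquad\supp f\subset\{x_d\ge|x'|^2\}\text{ near }0.
\]
Let $f_0$ be the product of $f$ with a fixed smooth cutoff equal to $1$ near $0$, chosen so that
\[
\supp f_0\subset Q=\{|x'|^2\le x_d\le1\}.
\]
Let $m$ be the order of $f$. For $\rho=(x_*,\xi_*)\in\R^{2d}$ put
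\[
e_\rho(x)=e^{-i\lambda\xi_*x-\lambda|x-x_*|^2/2},\qquad V(\rho)=\langle f_0,e_\rho\rangle,\qquad\rho_0=(0,\xi_0).
\]
We have $|V(\rho)|\le C\lambda^m(1+|\rho|)^m$. Our aim is to show that, for some $r>0$,
\begin{equation}\label{decay}
|V(\rho)|\le C\lambda^Ce^{-N/C}\quad\text{for }|\rho-\rho_0|\le r/4.
\end{equation}
We choose small radii $r_0\gg r_1\gg r$ in this order, with $f=f_0$ near $\{|x|\le r_0\}$. Below, $|\rho-\rho_0|\le r/2$. A function of $y$ is called \emph{negligible} if it is $O(\lambda^Ce^{-N/C})$ together with its derivatives of order at most $m$, uniformly in $\rho$.

\paragraph{The phase.} Since $Z\to X$ is a submersion, there are coordinates $z=(z',z'')$, centred at $z_0$, in which $Z=\{z''=b(x,z')\}$ near $(z_0,x_0)$. For $g$ supported near $z_0$ and $|y|\le r_0$,
\[
\cR^tg(y)=\int g(z',b(y,z'))\,a(y,z')\,dz',\qquad a,b\in C^M,\quad a\ne0.
\]
Put $\eta=(z',\theta)$ and $\varphi(x,\eta)=\theta\cdot b(x,z')$, where $\theta$ is dual to $z''$. The covectors $d_{z,x}(\varphi-\theta z'')$ parametrize $N^*Z$ by $(x,\eta)$. Let $(0,\eta_0)$ correspond to the given point, so that $\xi_0=\partial_x\varphi(0,\eta_0)$.

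In these coordinates the projection to $T^*\cG$ is $(x,\eta)\mapsto(\eta,\partial_\eta\varphi)$, up to order and signs. By the Bolker condition we can therefore split $\eta=(\eta',\eta'')$, with $\eta'\in\R^d$ and $\eta''$ possibly absent, so that $\det\partial_x\partial_{\eta'}\varphi(0,\eta_0)\ne0$. Write
\[
\varphi(x,\eta)-\varphi(y,\eta)=(x-y)\,\Xi(x,y,\eta),\qquad\Xi=\int_0^1\partial_x\varphi(y+t(x-y),\eta)\,dt.
\]
Take $r_0$ so small that for $|x|,|y|,|\eta-\eta_0|\le r_0$ the map $x\mapsto\partial_{\eta'}\varphi$ is injective and $\eta'\mapsto\Xi$ is a diffeomorphism onto its image.

We test the equation $\cR f=0$ with
\[
g(z)=\Bigl(\frac\lambda{2\pi}\Bigr)^d\chi_{r_1}(z'')\iint e^{i\lambda(\varphi(x,\eta)-\theta z'')}\chi_{r_1}(\eta'-\eta_0')\,\chi_r(\eta''-\eta_0'')\,\chi_r(x)\,e_\rho(x)\,dx\,d\theta.
\]
For small $r_1$ we have $\langle f,\cR^tg\rangle=0$.

\paragraph{Distant points.} Let $y_1\in X$, $y_1\ne x_0$. If $z_0\notin Z_{y_1}$, then $\cR^tg=0$ near $y_1$ for small $r_1$.

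If $z_0\in Z_{y_1}$, then $\zeta_0$ does not annihilate $T_{z_0}Z_{y_1}$. Otherwise $(z_0,\zeta_0,y_1,\xi)\in N^*Z$ for some $\xi$, against the Bolker condition. On the support of the integrand defining $g$, the $z$-differential of the phase is $\zeta_0+O(r_1)$. So for $y$ near $y_1$ and small $r_1$, Lemma~\ref{l3}(iii) applies to the integration over $Z_y$, and $\cR^tg$ is negligible near $y_1$.

By compactness, for small $r_1$ the density $\cR^tg$ is negligible near $\supp f\setminus\{|y|<r_0\}$.

\paragraph{Nearby points.} For $|y|\le r_0$,
\[
\cR^tg(y)=\Bigl(\frac\lambda{2\pi}\Bigr)^d\iint e^{i\lambda(x-y)\Xi}\,\chi_{r_1}(b(y,z'))\,\chi_{r_1}(\eta'-\eta_0')\,\chi_r(\eta''-\eta_0'')\,\chi_r(x)\,a(y,z')\,e_\rho(x)\,dx\,d\eta.
\]
The full phase is $\varphi(x,\eta)-\varphi(y,\eta)-\xi_*x+i|x-x_*|^2/2$. Its gradient in $(x,\eta)$ vanishes only if $y=x=x_*$ and $\Xi=\xi_*$. By Lemma~\ref{l3}(iii), we may insert the factor $\chi_r(y)\chi_r(\Xi-\xi_0)$ with a negligible error. For $r\ll r_1$ both factors $\chi_{r_1}$ then equal $1$ on the support.

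We change variables from $\eta'$ to $\xi=\Xi$, integrate in $\eta''$, and divide by a constant that is bounded away from $0$ and $\infty$ as $\lambda$ varies. This gives
\begin{equation}\label{psdo}
\Bigl(\frac\lambda{2\pi}\Bigr)^d\iint e^{i\lambda(x-y)\xi}\,\Psi\,(1+A)\,e_\rho(x)\,dx\,d\xi,\qquad\Psi=\chi_r(x)\chi_r(y)\chi_r(\xi-\xi_0).
\end{equation}
Here $1+A(x,y,\xi)$ is an average, over $|\eta''-\eta_0''|\le2r$, of the function $a/|\det\partial_{\eta'}\Xi|$ divided by its value at the base point. Hence $B=\Psi A$ is admissible, and $|\partial^\beta B|\le C_\beta r^{1-|\beta|}$ with $C_\beta$ independent of $r,\lambda$. Write
\[
B=\int\hat B(k)e^{i(k_1x+k_2y+k_3\xi)}\,dk.
\]
By scaling, $\int|\hat B|\,dk\le Cr$. We fix $r\le1$ so that this integral is at most $1/4$.

The contribution of $\Psi$ to \eqref{psdo} is $e_\rho(y)$ plus a negligible term. Indeed, we can remove the cutoffs in $x$, in $\xi$ and in $y$ successively. Each of them acts on a Gaussian centred well inside the set where it equals $1$, so each error is $O(e^{-c\lambda})$ in every Sobolev norm.

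The amplitude $e^{i(k_1x+k_2y+k_3\xi)}$ contributes exactly $e_{\rho+k^*/\lambda}(y)$ times a constant of modulus one, where $k^*=(k_3,-k_1-k_2)$. Thus $\langle f,\cR^tg\rangle=0$ yields
\begin{equation}\label{convineq}
|V(\rho)|\le\int|\hat B(k)|\,|V(\rho+k^*/\lambda)|\,dk+C\lambda^Ce^{-N/C},\qquad|\rho-\rho_0|\le r/2.
\end{equation}

\paragraph{Absorption.} For $\epsilon>0$ and all $\rho\in\R^{2d}$, let
\[
w(\rho)=(1+|\rho|)^{-m}\exp\bigl(\epsilon N(r/2-|\rho-\rho_0|)_+\bigr).
\]
Then
\[
w(\rho)/w(\rho+k^*/\lambda)\le J(k):=(1+2|k|/\lambda)^me^{2\epsilon\delta\min(|k|,\lambda)}.
\]
By Lemma~\ref{l3}(iv) there is $k_0$ such that $\int_{|k|>k_0}J|\hat B|\,dk\le1/8$ for all small $\epsilon$. For small $\epsilon$ and large $\lambda$ we also have $J\le3/2$ on $|k|\le k_0$. Hence $\int J|\hat B|\,dk\le1/2$.

The number $S=\sup w|V|$ is finite, and $w|V|\le C\lambda^m$ for $|\rho-\rho_0|\ge r/2$. For small $\epsilon$, \eqref{convineq} therefore gives $S\le S/2+C\lambda^C$. This proves \eqref{decay}.

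\subsection{Vanishing of $f$}
Fix $k'\in\R^{d-1}$ and consider the entire function
\[
F(\zeta)=\langle f_0,e^{-ik'y'-i\zeta y_d}\rangle.
\]
It satisfies $|F(\zeta)|\le C(1+|\zeta|)^m$ for $\Im\zeta\le0$. Computing a Gaussian integral, we find
\[
F(\lambda-i\tau)=\Bigl(\frac\lambda{2\pi}\Bigr)^{d/2}e^{(|k'|^2-\tau^2)/(2\lambda)}\int e^{-\tau x_d-ik'x'}\,V(x,\xi_0)\,dx.
\]
Let $0\le\tau\le cN(\lambda)$, with $c$ small. By \eqref{decay}, the region $|x|\le r/4$ contributes $O(\lambda^Ce^{-\tau})$.

Since $Q$ is convex, $|\langle f_0,u\rangle|\le C\|u\|_{C^m(Q)}$; see \cite[Theorem 2.3.10]{H}. Therefore
\[
e^{-\tau^2/(2\lambda)-\tau x_d}\,|V(x,\xi_0)|\le C\lambda^m(1+|x|)^m\sup_{y\in Q}\exp\Bigl(-\tau y_d-\frac\lambda2\Bigl|x-y+\frac\tau\lambda\xi_0\Bigr|^2\Bigr).
\]
Let $|x|>r/4$ and $y\in Q$. If $|y|\ge r/8$, then $y_d$ is bounded below by a positive constant. If $|y|<r/8$, then $|x-y+\tau\xi_0/\lambda|\ge r/16$. For large $|x|$ there is also Gaussian decay. It follows that, for some $\sigma>0$ independent of $k'$ and all large $\lambda$,
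\begin{equation}\label{Fsmall}
|F(\lambda-i\tau)|\le C\lambda^Ce^{-\sigma\tau},\qquad0\le\tau\le cN(\lambda).
\end{equation}

For a large constant $C_1$ put
\[
h(\zeta)=\log^+\frac{|F(\zeta)|\,e^{-\sigma\Im\zeta}}{C_1|\zeta-i|^{C_1}}\ \text{ for }\Im\zeta\le0,\qquad h(\zeta)=0\ \text{ for }\Im\zeta>0.
\]
This function vanishes near the real axis, is subharmonic in $\C$, and satisfies $h\le\sigma|\zeta|$. By \eqref{Fsmall} it vanishes at $te^{-i\beta}$ for large $t$ and $0\le\beta\le cN(t/2)/t$. If $h\not\equiv0$, then \eqref{carl} with $\vartheta(t)=\pi-cN(t/2)/t$ gives
\[
\log(\sigma T)\ge\log T+\frac c\pi\int_{t_0}^{T/2}\frac{N(t/2)}{t^2}\,dt-C,
\]
which contradicts \eqref{Ndelta}. Hence $h\equiv0$.

By the Paley--Wiener--Schwartz theorem, the partial Fourier transform of $f_0$ at $k'$ is then supported in $y_d\ge\sigma$. Since $k'$ is arbitrary, $f_0=0$ for $y_d<\sigma$. Theorem~\ref{t1} is proved.

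\section{Proof of Theorem~\ref{t2}}\label{s.thm2}
\subsection{An inequality that does not involve the weight}
Let $f,\gamma_0,x_0$ be as in the definition of local injectivity. Choose affine coordinates in which $x_0=0$, $\gamma_0$ is the $x_1$-axis and $\supp f\subset\{x_2\ge2x_1^2\}$. Put $F(t,\xi)=f(\xi,t+\xi^2)$, so that $F$ is supported in $t\ge\xi^2$.

The rays near $\gamma_0$ are $s\mapsto(\xi+s,\,t+\xi^2+2\xi s)$ with small $(t,\xi)$. On such a ray $f$ equals $F(t-s^2,\xi+s)$, which vanishes unless $s^2+(\xi+s)^2\le t$.

Hence there are $r_0>0$ and $0<t_0\le r_0^2/16$ with the following property. For almost every $(t,\xi)$ with $t<t_0$ there is a function $w$ on $[-2r_0,2r_0]$ such that
\begin{equation}\label{w}
\int w(s)F(t-s^2,\xi+s)\,ds=0,\qquad w(0)=1,\qquad|w^{(j)}|\le C_0^{j+1}M_j\ \ (j\ge0),
\end{equation}
where $C_0$ does not depend on $(t,\xi)$. For $|\xi|>2\sqrt{t_0}$ or $t<0$ we simply take $w=1$.

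\begin{lem}\label{l4}
There are constants $A,C$, depending only on $r_0,C_0,M$, with the following property. Put
\[
\omega(k)=\inf_{j\ge0}\Bigl(j+\frac{|k|}{4Aq_{j+2}}\Bigr),\qquad
\nu(k)=\begin{cases}C(1+|k|)^{-4}e^{-\omega(k)},&k\in\R,\\ Ce^{-r_0|k|},&k\in i\R.\end{cases}
\]
Then every $w$ obeying the derivative bounds in \eqref{w} can be written, for $|s|<r_0$, as
\[
w(s)=\int_{\R\cup i\R}\alpha(k)e^{iks}\,|dk|,\qquad|\alpha|\le\nu.
\]
\end{lem}
Lemma~\ref{l4} is proved in Section~\ref{s.lem34}. Let
\[
T_kF(t,\xi)=\int F(t-s^2,\xi+s)\,e^{iks}\,ds.
\]
Since $w(s)=1+\int\alpha(k)(e^{iks}-1)|dk|$, equation \eqref{w} gives
\begin{equation}\label{point}
|T_0F|\le\int_{\R\cup i\R}|T_kF-T_0F|\,\nu(k)\,|dk|\quad\text{almost everywhere in }t<t_0.
\end{equation}
This is all that we use about $W$.

On $k>0$ the function $\omega$ is positive, concave, non-decreasing and unbounded, and $\omega(k)/k$ is non-increasing. So for $\tau>0$ there is a unique $n_\tau>0$ with $n_\tau^2=2\tau\,\omega(n_\tau)$.

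For $k=4Ajq_{j+1}$ we have $\omega(k)\ge j$, and hence $k^2/\omega(k)\le16A^2jq_{j+1}^2$. It follows that
\[
\omega(n_\tau)\ge\#\{j\ge1:8A^2jq_{j+1}^2\le\tau\}.
\]
Thus \eqref{Q2} implies
\begin{equation}\label{div}
\int_1^\infty\frac{\omega(n_\tau)}{\tau^2}\,d\tau=\infty.
\end{equation}

\subsection{High frequencies control low frequencies}
For $\tau\ge1$ let $\|u\|_\tau=\|e^{-\tau t}u\|_{L^2(\R^2)}$ and
\[
\hat u(\zeta,n)=\iint e^{-\zeta t-in\xi}u\,dt\,d\xi,\qquad\Re\zeta=\tau,\ n\in\R.
\]
Put $H(t,\xi)=\int F(t-s^2,\xi)\,ds$. Then $H$ is supported in $t\ge0$, we have $\|H\|_\tau\le\|H\|_1<\infty$, and
\[
\hat H=(\pi/\zeta)^{1/2}\hat F,\qquad\widehat{T_kF}=m_k\hat H,\qquad m_k=e^{-(n+k)^2/(4\zeta)}.
\]
Let $v=|n|/(2|\zeta|)$. Then $|m_0|=e^{-\tau v^2}$, and
\begin{equation}\label{mk}
m_k=m_0e^z,\qquad|z|\le v|k|+\frac{|k|^2}{4\tau},\qquad|m_k-m_0|\le\min(|z|,2)\max(|m_k|,|m_0|).
\end{equation}
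Let $E=\{(\zeta,n):\tau v^2>\omega(n)/2\}$. Since $\tau v^2\le n^2/(4\tau)$, we have $|n|>n_\tau$ on $E$. Let $0<r<r_0/6$ be a parameter.

\paragraph{Real $k$.} Here $|m_k|=e^{-a(n+k)^2}$, where $a=\tau/(4|\zeta|^2)$ and $an^2=\tau v^2$. Outside $E$, for $n\neq0$,
\[
\log|m_k/m_0|\le\min(2a|nk|,an^2)\le\omega(n)\min(|k/n|,1)\le\omega(k).
\]
For $n=0$ the resulting bound is trivial.

On $E$ we have $|m_k|\le e^{\omega(k)-\omega(n)/8}$. Indeed, $a(n+k)^2\ge\omega(n)/8$ if $|k|\le|n|/2$, and $\omega(k)\ge\omega(n)/2$ otherwise.

Treating the cases $v\le2r$ and $v>2r$ separately outside $E$, we get from \eqref{mk}
\begin{equation}\label{real}
e^{-\omega(k)}|m_k-m_0|\le(2r|k|+k^2/\tau)|m_0|+2e^{-\tau r^2}+2e^{-\omega(n)/8}\,\mathbf 1_{|n|>n_\tau}.
\end{equation}

\paragraph{Imaginary $k$.} Let $|k|\le r\tau$. If $v\le2r$, then $|z|\le3r|k|$. If $v>2r$, then
\[
|m_k|\le e^{-\tau(v^2-rv-r^2/4)}\le e^{-\tau r^2}.
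\]
Hence
\begin{equation}\label{imag}
|m_k-m_0|\le3r|k|e^{r_0|k|/2}|m_0|+2e^{-\tau r^2}.
\end{equation}
For $|k|>r\tau$ and $t<t_0$ we use instead the pointwise bound $|T_kF-T_0F|\le2e^{r_0|k|/4}\,T_0|F|$.

\medskip
Now take the norm $\|\cdot\|_\tau$ in \eqref{point}, and apply Plancherel's theorem together with \eqref{real} and \eqref{imag}. The region $t\ge t_0$ contributes $O(e^{-\tau t_0})$ to $\|T_0F\|_\tau$. The terms containing $|m_0|$ contribute at most $C(r+1/\tau)\|T_0F\|_\tau$, with $C$ independent of $r$ and $\tau$. We fix $r$ small and absorb these terms for large $\tau$.

Let $d\mu=|\tilde H(t,n)|^2\,dt\,dn$, where $\tilde H$ is the Fourier transform of $H$ in $\xi$. Since $|m_0|^2\ge e^{-n^2/(2\tau)}$, we conclude that, for some $t_1>0$ and all large $\tau$,
\begin{equation}\label{key}
\int e^{-2\tau t-n^2/(2\tau)}\,d\mu\le C\int_{|n|>n_\tau}e^{-2\tau t-\omega(n)/4}\,d\mu+Ce^{-2\tau t_1}.
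\end{equation}

\subsection{Monotonicity}
Suppose that $\mu(\{t<t_1\})>0$, and normalize $f$ so that $\int e^{-2t}d\mu=1$. For $\tau\ge1$ put
\[
\Lambda(\tau)=\int e^{-2\tau t-\omega(n)/8}\,d\mu\le1.
\]
Let $\langle\cdot\rangle_\tau$ denote the mean with respect to the probability measure $\Lambda^{-1}e^{-2\tau t-\omega(n)/8}\mu$. By our assumption, $e^{-2\tau t_1}=o(\Lambda)$ as $\tau\to\infty$.

For $|n|\le n_\tau/8$ we have $n^2/(2\tau)=n^2\omega(n_\tau)/n_\tau^2\le\omega(n)/8$. So \eqref{key} shows that the set $|n|\le n_\tau/8$ has probability at most $Ce^{-\omega(n_\tau)/8}+o(1)$, which tends to zero. Consequently, for large $\tau$,
\begin{equation}\label{mean}
\langle\omega\rangle_\tau\ge\tfrac12\,\omega(n_\tau/8)\ge\omega(n_\tau)/16.
\end{equation}

On the other hand, $\langle e^{2(\tau-1)t+\omega/8}\rangle_\tau=1/\Lambda$. By Jensen's inequality,
\[
2(\tau-1)\langle t\rangle_\tau+\langle\omega\rangle_\tau/8\le-\log\Lambda.
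\]
Since $(\log\Lambda)'=-2\langle t\rangle_\tau$, this means that
\[
\frac d{d\tau}\,\frac{\log\Lambda(\tau)}{\tau-1}\ge\frac{\langle\omega\rangle_\tau}{8(\tau-1)^2}.
\]
By \eqref{mean} and \eqref{div}, $\log\Lambda(\tau)/(\tau-1)\to+\infty$. This contradicts $\Lambda\le1$.

Hence $H=0$ for $t<t_1$. Since $\int H(t-s^2,\xi)\,ds=\pi\int_0^tF(t',\xi)\,dt'$, also $F=0$ for $t<t_1$. Thus $f=0$ near $x_0$, and Theorem~\ref{t2} is proved.

\section{Proofs of Lemmas~\ref{l1}, \ref{l2}}\label{s.lem12}
\subsection{A criterion for membership in a class}
\begin{lem}\label{l5}
Let $\delta_l/2\le\delta_{l+1}\le\delta_l$ and $\delta_l\ge1/q_{2^l}$ for $l\ge0$. Let $u$ be a function on an open set $U\subset\R^m$. Suppose that there are functions $u_l$, holomorphic in the complex $\delta_l/C$-neighbourhood of $U$, such that
\[
|u_l|\le e^{C2^l}\ \text{ there},\qquad|u-u_l|\le Ce^{-2^l/C}\ \text{ on }U.
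\]
Then $|\partial^\alpha u|\le C_1^{|\alpha|+1}M_{|\alpha|}$ at the points at distance at least $\epsilon$ from $\partial U$. The constant $C_1$ depends only on $C,\epsilon,m,\delta_0$.
\end{lem}
\begin{proof}
Apply the two-constants theorem to $u_{l+1}-u_l$ on half-discs of radius comparable to $\delta_l$ whose diameters are real. It gives $|u_{l+1}-u_l|\le C'e^{-c2^l}$ in the complex $c\delta_l$-neighbourhood of the points in question. By Cauchy's estimates it remains to show that, for $k\ge1$,
\[
\sum_l\delta_l^{-k}e^{-c2^l}\le C^{k+1}q_1\cdots q_k.
\]
Let $2^j\le k<2^{j+1}$. For $l\le j$ we have $\delta_l^{-k}\le\delta_j^{-k}$. For $l>j$,
\[
\delta_l^{-k}\le\delta_j^{-k}(2^{l+1}/k)^k\le\delta_j^{-k}(4/c)^ke^{c2^{l-1}}.
\]
So the sum is at most $C^{k+1}\delta_j^{-k}$. Finally, if $2^a\le i<2^{a+1}$ and $i\le k$, then $q_i\ge1/\delta_a\ge2^{a-j}/\delta_j\ge i/(2k\delta_j)$. Hence $q_1\cdots q_k\ge(2e\delta_j)^{-k}$.
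\end{proof}
By \eqref{Delta}, the lemma applies to $L$ with $\delta_l=\Delta_l$, and to $M$ with $\delta_l=\sqrt{\Delta_l}$.

\subsection{Proof of Lemma~\ref{l1}}
By \eqref{Theta}, $|\chi_j^l|\le e^{C2^l}$ for $|\Im\varrho|\le\Delta_l$. Also $n_i\sqrt{\Delta_l}\le C2^l$ for $i\le l$. Hence the functions
\[
f^l=\sum_{i\le l-4}\eps_i\,\chi^l_{i+4}(|x|^2)\cos(n_i\arg x)
\]
are holomorphic and bounded by $e^{C2^l}$ in the complex $\Delta_l/C$-neighbourhood of any fixed compact annulus. By \eqref{chi3}, $|f_*-f^l|\le C\eps_{l-3}$ at real points. Lemma~\ref{l5} shows that $f_*\in C^L(\R^2\setminus0)$, so $f\in C^L(\R^2)$. Clearly $f=0$ for $|x|\ge1$.

On rays with $p=0$ both signs come from $b_0$. Let $0<|p|<1$ and let $i$ be large. Consider the annulus
\[
\varrho_{i+3}+\Delta_{i+3}/2\le|x|^2\le\varrho_{i+4}.
\]
There $\chi_{i+4}\ge1/4$, and by \eqref{chi1}
\[
f/\eps_i=\chi_{i+4}\cos(n_i\arg x)+o(1).
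\]
While the ray crosses this annulus, $n_i\arg x$ changes by at least $c(p)\,n_i\Delta_i$. This tends to infinity, because $\Delta_i\ge2^{-i}\Delta_0$. Hence $f$ takes both signs on the ray. Lemma~\ref{l1} is proved.

\subsection{Proof of Lemma~\ref{l2}}
\paragraph{The bound for $V_j$.} Let $j$ be large. Since $\Delta_j\ge2^{-j}\Delta_0$, we have
\[
|h_j|\le C2^j/\eps_j,\qquad\int|h_j|\,ds\le2/\eps_j.
\]
If $p^2\notin[\varrho_{j-1},\varrho_{j+2}]$, then $\psi_j(p^2)\le\eps_j^4$ by \eqref{chi1} and \eqref{chi2}, and the bound follows. So let $\varrho_{j-1}\le p^2\le\varrho_{j+2}$. It suffices to show that
\begin{equation}\label{two}
Pf=O(\eps_j^4),\qquad P_{h_j}f=1+O(\eps_j^3).
\end{equation}

Put $s_j=4\sqrt{\Delta_j}$. On the ray, the terms of \eqref{fdef} with $i\ge j+2$ sum to $O(\eps_j^4)$. By \eqref{chi1}, so do the terms with $i\le j-6$. The same holds for the remaining terms when $|s|\ge s_j$, because then $|x|^2\ge\varrho_{j+6}$. Using \eqref{chi3} with equal indices, we obtain on the ray
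\begin{equation}\label{fray}
f=\mathbf 1_{|s|\le s_j}\sum_{i=j-5}^{j+1}\eps_i\,\Theta_{i+4}(p^2+s^2)\cos(n_i\arg x)+O(\eps_j^4)\,\mathbf 1_{|s|\le1}.
\end{equation}

We claim that, for these $i$, for $G=1$ or $G=G_j$, and for real $\nu$ with $|\nu|\ge n_{j-5}$,
\begin{equation}\label{osc}
\int_{-s_j}^{s_j}\Theta_{i+4}(p^2+s^2)\,G(s)\,e^{\sqrt{-1}\,\nu\arctan(s/p)}\,ds=O(\eps_j^4).
\end{equation}
We replace the path by the other three sides of the rectangle
\[
|\Re s|\le s_j,\qquad0\le\sgn(\nu)\Im s\le\sqrt{\Delta_j}/K.
\]
Let $u=(p^2+s^2-\varrho_{i+4})/\Delta_{i+4}$, and note that $\Delta_j/32\le\Delta_{i+4}\le2\Delta_j$. In the rectangle $|\Im u|\le2^8/K$, so $K_{i+4}(\Im u)^2\le2^j$. Hence $|\Theta_{i+4}|\le2/\eps_j$ there, and also $|G|\le C/\eps_j$. The derivative $p/(p^2+s^2)$ of $\arctan(s/p)$ has real part at least $1/2$. So the exponential in \eqref{osc} has modulus at most $e^{-|\nu\Im s|/2}$.

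On the horizontal side this is at most $\exp(-2^{j+12})$, because $n_{j-5}\ge2^{j-8}K^2/\sqrt{\Delta_j}$.

On the vertical sides $\Re(p^2+s^2)\ge\varrho_{j-1}+15\Delta_j$, while $\varrho_{i+4}\le\varrho_{j-1}+7\Delta_j$. So $\Re u\ge4$, and $|\Theta_{i+4}|\le e^{-K_{j-1}}$ by \eqref{Theta}. This proves \eqref{osc}.

Formulas \eqref{fray} and \eqref{osc} give the first estimate in \eqref{two}. In $P_{h_j}f$ the frequencies are $\pm n_i\pm n_j$. They all have modulus at least $n_{j-5}$, except for the zero frequency that occurs when $i=j$. Therefore
\[
P_{h_j}f=\int_{-s_j}^{s_j}\Theta_{j+4}(p^2+s^2)\,G_j(s)\,ds+O(\eps_j^3).
\]
For $s^2\le\Delta_j/4$ we have $p^2+s^2\le\varrho_{j+3}$, so $\Theta_{j+4}=1+O(\eps_j^4)$. The probability density $G_j$ has mass $O(\eps_j^4)$ outside this interval. This proves the second estimate in \eqref{two}.

\paragraph{Regularity along the rays.} Fix $(p,\phi)$ and let $u_l$ be the expression \eqref{W0} for $W_0$ with the sum restricted to $j\le l$. It depends on $s$ only through the functions $h_j$. Hence it is holomorphic and bounded by $e^{C2^l}$ in the strip $|\Im s|<\sqrt{\Delta_l}/C$. On the real axis $|W_0-u_l|\le C\eps_l$. The constants do not depend on the ray, so Lemma~\ref{l5} gives $|\partial_s^kW_0|\le C^{k+1}M_k$.

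\paragraph{Joint regularity.} For $l\ge j_0$, modify $u_l$ as follows: replace $f$ by $f^{l+5}$, replace each $\chi_j$ by $\chi_j^{l+5}$, and take the ray integrals over $|s|\le1$. At real points this changes $u_l$ by at most $C2^l\eps_l^{-1}\eps_{l+2}\le C\eps_l$.

The new function is holomorphic in $(s,p,\phi)$ and bounded by $e^{C2^l}$ in the complex $\Delta_l/C$-neighbourhood of any fixed bounded subset of $\{p>1/2\}$. By Lemma~\ref{l5}, $W_0\in C^L$. Lemma~\ref{l2} is proved.

\section{Proofs of Lemmas~\ref{l3}, \ref{l4}}\label{s.lem34}
\subsection{Proof of Lemma~\ref{l3}}
(i) If $1\le|\alpha|\le N/(|\beta|+2)$, then $|\alpha|+|\beta|+1\le N$. So all the factors $q_j$ which occur in the bound for $\partial^{\alpha+\beta}u$ are at most $1/\delta$. We use this for the last $|\alpha|$ factors and treat the first $|\beta|$ as constants. This gives \eqref{adm}.

The claims on sums and derivatives are clear, and the claim on products follows from Leibniz's rule. If $u,v$ are admissible, then the derivatives of $u(\delta x)$ and of $\delta^{-1}v(\delta x)$ of order $1\le j\le N/C$ are bounded by $C^{j+1}j!$. By the method of majorants the same holds for their composition $u(v(\delta x))$. This is \eqref{adm} for $u\circ v$ with $\beta=0$. The case of general $\beta$ follows from the chain rule.

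(ii) Let $\phi\ge0$ be smooth, supported in the unit ball, with integral $1$. Let $\phi_a$ be its dilate with integral $1$ and support in the ball of radius $a$. Put
\[
\chi_r=\mathbf 1_{|x|\le3r/2}*\phi_{r/4}*\phi_{a_1}*\dots*\phi_{a_N},\qquad a_j=\frac r{4j(1+\log N)}.
\]
Then $\sum a_j\le r/4$, which gives the support properties. Let $\partial^\beta$ fall on $\phi_{r/4}$, and let one derivative fall on each of $\phi_{a_1},\dots,\phi_{a_{|\alpha|}}$. We get, for $|\alpha|\le N$,
\[
|\partial^{\alpha+\beta}\chi_r|\le C_\beta r^{-|\beta|}(C/r)^{|\alpha|}|\alpha|!\,(1+\log N)^{|\alpha|}.
\]
It remains to use \eqref{Ndelta}.

(iii) The functions $v_j=\overline{\partial_j\Phi}/|\nabla\Phi|^2$ are admissible on $\supp u$. Let $Du=\sum\partial_j(v_ju)$. Then
\[
\int e^{i\lambda\Phi}u\,dx=(i/\lambda)^l\int e^{i\lambda\Phi}D^lu\,dx.
\]
Up to order $N/C$, the Taylor coefficients of $u$ and $v_j$ at any point of $\supp u$ are majorized by those of $C(1-C\delta^{-1}\sum x_i)^{-1}$ at $0$. Hence $|D^lu|\le C^{l+1}l!\,\delta^{-l}$ for $l\le N/C$. So the integral is at most $C(Cl/N)^l$ in modulus, and we take $l=\lfloor N/(eC)\rfloor$.

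(iv) Integration by parts gives $|\hat u(k)|\le C(1+|k|)^{-m}\bigl(Cl/(\delta|k|)\bigr)^l$ for $l\le N/C$. We take $l=\lfloor\delta\min(|k|,\lambda)/(eC)\rfloor$. Lemma~\ref{l3} is proved.

\subsection{Proof of Lemma~\ref{l4}}
Let $\chi\in C_0^\infty((-1,1))$ equal $1$ on $[-1/2,1/2]$. For $\sigma=x+iy$ and large $A$ consider the following extension of $w$, of the type introduced by Dyn'kin:
\[
\tilde w(\sigma)=\chi\Bigl(\frac x{2r_0}\Bigr)\sum_{j\ge0}\frac{w^{(j)}(x)}{j!}(iy)^j\chi(Aq_{j+1}y).
\]
On the support of the $j$-th term we have $q_l|y|\le1/A$ for all $l\le j+1$. Hence the series converges in $C^1$, and $\tilde w$ has compact support.

For $|x|\le r_0$,
\[
2\bar\partial\tilde w=\sum_{j\ge0}\frac{(iy)^j}{j!}\Bigl(w^{(j+1)}(x)\bigl[\chi(Aq_{j+1}y)-\chi(Aq_{j+2}y)\bigr]+iAq_{j+1}w^{(j)}(x)\chi'(Aq_{j+1}y)\Bigr).
\]
The $j$-th term vanishes unless $1/(2q_{j+2})\le A|y|\le1/q_{j+1}$. It is bounded by
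\[
C_1^{j+1}\bigl(q_1\cdots q_{j+1}|y|^j+q_1\cdots q_j|y|^{j-1}\bigr),
\]
with $C_1$ independent of $A$. For $j\ge4$ we pair each of $q_5,q_6,\dots$ with a factor $|y|$. For $j<4$ we use that $|y|$ is bounded below. If $A\ge e^2C_1$, this gives
\[
|\bar\partial\tilde w|\le C|y|^3\sum_{j\ge0}e^{-2j}\,\mathbf 1_{|y|\ge1/(2Aq_{j+2})}\qquad\text{for }|x|\le r_0.
\]
Consequently, for $u\ge0$,
\begin{equation}\label{dbar}
\iint_{|x|\le r_0}|\bar\partial\tilde w|\,e^{-u|y|}\,dx\,dy\le C(1+u)^{-4}\sum_{j\ge0}e^{-2j-u/(4Aq_{j+2})}\le C(1+u)^{-4}e^{-\omega(u)}.
\end{equation}

By the Cauchy--Pompeiu formula, for $|s|<r_0$,
\[
w(s)=\frac1\pi\iint\frac{\bar\partial\tilde w(\sigma)}{s-\sigma}\,dx\,dy.
\]
We insert
\begin{align*}
\frac1{s-\sigma}&=i\epsilon\int_0^\infty e^{-i\epsilon u(s-\sigma)}\,du,\quad\epsilon=\sgn y,&&\text{if }|x|\le r_0,\\
\frac1{s-\sigma}&=-\epsilon\int_0^\infty e^{\epsilon u(s-\sigma)}\,du,\quad\epsilon=\sgn x,&&\text{if }|x|>r_0.
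\end{align*}
The first region gives the integral over real $k$, with the bound \eqref{dbar}. The second gives the integral over imaginary $k$, with the bound $Ce^{-r_0|k|}$. Lemma~\ref{l4} is proved.

\end{document}
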